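\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
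\newcommand{\cH}{\mathcal{H}}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1.}\enspace}

\begin{document}

\title{Birational Kleinian groups with loxodromic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao classified birational Kleinian groups in dimension two under a hypothesis which excludes certain groups with loxodromic elements. We complete the classification. A birational Kleinian group with a loxodromic element is virtually cyclic, and its domain is a punctured basin of attraction, biholomorphic to the complement of the vertex in a weighted homogeneous affine surface of geometric genus at most one. Such groups exist, and their quotients are non-K\"ahler surfaces of Kodaira dimension $-\infty$, $0$ or $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Birational Kleinian groups}

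\subsubsection{Definitions}
Following Zhao \cite{Zha26}, a \emph{birational Kleinian group} is a quadruple $(Y,\Gamma,U,X)$ of the following kind. The variety $Y$ is smooth and projective over $\CC$, and $U\subset Y$ is connected and open for the Euclidean topology. The group $\Gamma\subset\Bir(Y)$ is infinite, and each of its elements restricts to a biholomorphism of $U$. The action on $U$ is free and properly discontinuous, and $X=U/\Gamma$ is compact. A \emph{geometric conjugation} transports these data by a birational map $Y\dashrightarrow Y'$ which restricts to an open embedding of $U$.

In this paper $Y$ is a surface. An element $f\in\Bir(Y)$ is \emph{loxodromic} if the degrees of its iterates grow exponentially.

\subsubsection{The known classification}
The main theorem of \cite{Zha26} lists twenty families of birational Kleinian groups on surfaces. We refer to this list as \emph{Zhao's table}. It extends the classification of the groups of projective transformations, due to Kobayashi--Ochiai, Mok--Yeung, Klingler and Cano--Seade (see \cite[\S3]{Zha26}). No group in the table has a loxodromic element. The table is shown to be exhaustive, up to geometric conjugation and finite index, except in two situations:
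\begin{itemize}
\item[(I)] $\Gamma$ has a loxodromic element and is virtually cyclic;
\item[(II)] $\Gamma$ has a loxodromic element and $X$ is of class VII.
\end{itemize}
When $X$ is an Inoue surface, both are excluded in \cite{Zha23}. To our knowledge they have remained open otherwise, and (I) was open even for K\"ahler $X$.

\subsubsection{Basins of attraction}
These two situations are not empty. The H\'enon map $f(x,y)=(y,\,x/4+y^2)$ is loxodromic and has an attracting fixed point at the origin. Its basin $W$ is a Fatou--Bieberbach domain, and it is classical that $(W\setminus\{0\})/\langle f\rangle$ is a Hopf surface (see \cite{RR88}). So the table needs at least one more line.

An \emph{attracting pair} for $f\in\Bir(Y)$ consists of a connected open set $W\subset Y$ and a non-empty compact analytic subset $K\subsetneq W$ such that $f$ restricts to a biholomorphism of $W$, $f(K)=K$, and $f^n\to K$ uniformly on compact subsets of $W$ as $n\to+\infty$. Every attracting pair gives a birational Kleinian group $\langle f\rangle$ with domain $W\setminus K$ (Lemma \ref{converse}).

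A \emph{cone} is a normal affine surface $V$ with an effective algebraic $\CC^*$-action such that $a\cdot z$ tends, as $a\to0$, to a point $o$ independent of $z$. The point $o$ is the \emph{vertex}. Its \emph{geometric genus} is $p_g(V,o)=\dim (R^1\varpi_*\OO)_o$, where $\varpi$ is a resolution of $V$.

\subsection{Main results}
Our main theorem says that attracting pairs are the only source of loxodromic elements.

\begin{maintheorem}\label{thmA}
Let $(Y,\Gamma,U,X)$ be a birational Kleinian group in dimension two, and suppose that $\Gamma$ has a loxodromic element. Then $Y$ is rational and $\Gamma$ is virtually cyclic. After a geometric conjugation, $U=W\setminus K$, where $(W,K)$ is an attracting pair for a loxodromic element of $\Gamma$, and the following hold.
\begin{enumerate}
\item The group $\Gamma$ acts on $W$ by biholomorphisms. The set $K$ is a point or a tree of smooth rational curves. Its contraction turns $(W,K)$ into a pair biholomorphic to $(V,o)$, where $V$ is a cone with vertex $o$.
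\item We have $p_g(V,o)\le1$. If $p_g(V,o)=1$, then $U$ has full Lebesgue measure in $Y$. The domain $U$ is never Zariski open.
\item We have $b_1(X)=1$ and $b_2(X)=0$. The surface $X$ is a Hopf surface, a secondary Kodaira surface, or an elliptic surface of Kodaira dimension one over $\PP^1$.
\end{enumerate}
\end{maintheorem}

Together with \cite{Zha26}, this gives a classification without any hypothesis.

\begin{maintheorem}\label{thmB}
Up to geometric conjugation and passage to a subgroup of finite index, a birational Kleinian group in dimension two either appears in Zhao's table, or is the cyclic group defined by an attracting pair of a loxodromic transformation of a rational surface. The second case does not occur if $X$ is K\"ahler, if $b_1(X)\ne1$, or if $U$ is Zariski open. If $X$ is of class VII, then it is a Hopf surface or an Inoue surface.
\end{maintheorem}

Each alternative in parts (2) and (3) of Theorem \ref{thmA} is realized.

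\begin{maintheorem}\label{thmC}
There are birational Kleinian groups generated by a loxodromic element with each of the following properties.
\begin{enumerate}
\item $X$ is any prescribed primary Hopf surface.
\item $X$ is an elliptic surface over $\PP^1$ whose general fiber is any prescribed elliptic curve, and whose multiple fibers have any prescribed positions and multiplicities. In particular the Kodaira dimensions $-\infty$, $0$ and $1$ all occur.
\item The generator is an automorphism of $Y$, and $p_g(V,o)=1$.
\end{enumerate}
\end{maintheorem}

We do not determine exactly which cones with $p_g\le1$ occur.

Situation (II) is handled with a statement about fundamental groups. Call an isometric action on a real hyperbolic space \emph{non-elementary} if it contains two loxodromic isometries with no common fixed point at infinity.

\begin{maintheorem}\label{thmD}
Let $X$ be a compact non-K\"ahler surface. If $\pi_1(X)$ has a non-elementary action on a real hyperbolic space, of finite or infinite dimension, then $X$ is an elliptic surface of Kodaira dimension one.
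\end{maintheorem}

Carlson and Toledo \cite{CT97} studied actions of fundamental groups of class VII surfaces in finite dimension. An extension to infinite dimension is suggested in \cite[\S5.4]{Zha26}. A proof of the global spherical shell conjecture was announced in the recent preprint \cite{Ope26}. That conjecture implies Theorem \ref{thmD}, but it does not decide (I). We do not use it.

\subsection{Strategy and plan}

\subsubsection{Strategy}
The starting point is topological. If a loxodromic transformation acts properly on $U$, then every $2$-cycle of $U$ is homologous to zero in $Y$. Hence $U$ contains no compact curve and carries no proper pluriharmonic function.

To prove that $\Gamma$ is virtually cyclic we follow the outline of \cite[\S5]{Zha26}, which rests on a theorem of Delzant and Py for K\"ahler quotients. The new ingredient is Theorem \ref{thmD}. Its proof replaces the hyperbolic space by a Hilbert space, so that only a linear equation has to be solved.

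When $\Gamma$ is cyclic, the topological statement and the classification of surfaces show that $U$ is a punctured cone. The part of $Y$ lying beyond the vertex end is then a resolution of the vertex. Favre and Ruggiero \cite{FR14} went in the opposite direction: starting from a contracting automorphism of a normal surface singularity, they proved that the singularity is weighted homogeneous and described the orbit space. The restrictions on $K$ and on $p_g$ in Theorem \ref{thmA} are global, and come from the action on meromorphic $2$-forms.

\subsubsection{Plan}
Section \ref{prelim} collects the results that we quote. Section \ref{homology} studies the homology of $U$. Theorem \ref{thmD} is proved in Section \ref{actions}, and is applied to $\Gamma$ in Section \ref{virtcyclic}. Section \ref{cyclic} treats cyclic groups. Section \ref{examples} proves Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are assembled in Section \ref{final}.

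\section{Preliminaries}\label{prelim}

\subsection{Loxodromic transformations}\label{prelimlox}
Let $Y$ be a smooth projective surface. The group $\Bir(Y)$ acts by isometries on the Picard--Manin space, which is the completed direct limit of the N\'eron--Severi spaces of all blow-ups of $Y$, and on the associated hyperbolic space $\HH_Y$ \cite{Can11}. A loxodromic $f\in\Bir(Y)$, with dynamical degree $\lambda(f)>1$, has the following properties.
\begin{itemize}
\item[(L1)] The map $f_*$ has exactly two isotropic eigenlines, with eigenvalues $\lambda(f)^{\pm1}$. The map $f$ preserves no pencil of curves \cite{DF01,Can11}.
\item[(L2)] The group $\langle f\rangle$ has finite index in the centralizer of $f$ \cite{BC16}.
\item[(L3)] The periodic points of $f$ are Zariski dense \cite{Xie15}.
\end{itemize}

There is no birational Kleinian group on a surface of non-negative Kodaira dimension \cite[Theorem A]{Zha26}, and every birational transformation of an irrational ruled surface preserves the ruling. So \emph{if a birational Kleinian group has a loxodromic element, then $Y$ is rational}.

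A subgroup of $\Bir(Y)$ is \emph{toric} if a birational map $Y\dashrightarrow(\CC^*)^2$ conjugates it into $(\CC^*)^2\rtimes\GL_2(\ZZ)$. An element of the latter group is loxodromic exactly when its matrix has spectral radius $>1$.

\begin{theorem}[\cite{Can11,Des15,Ure21}; see {\cite[\S4.3]{Zha26}}]\label{tits}
Let $Y$ be rational. A subgroup of $\Bir(Y)$ with a loxodromic element is virtually cyclic, or virtually toric, or non-elementary on $\HH_Y$.
\end{theorem}

\begin{theorem}[Delzant--Py \cite{DP12}]\label{dp}
Let $Y$ be rational, $X$ compact K\"ahler, and $\pi_1(X)\to\Bir(Y)$ a non-elementary homomorphism. Then its image is toric, or, after a finite unramified cover of $X$, it factors through a fibration onto a hyperbolic orbifold curve.
\end{theorem}

\subsection{Compact complex surfaces}\label{prelimsurf}
We use the Enriques--Kodaira classification \cite{BHPV}. A non-K\"ahler surface is elliptic or of class VII. A surface of class VII has $b_1=1$, so its topological Euler characteristic $\chi$ equals $b_2$. If $b_2=0$, it is a Hopf surface or an Inoue surface (Bogomolov's theorem, see \cite{Tel94}). Inoue surfaces contain no curves \cite{Ino74}. The fundamental groups of Hopf, Inoue and Kodaira surfaces are virtually solvable.

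\begin{theorem}[Chiose--Toma \cite{ChT13}, Brunella {\cite[Corollary 0.2]{Bru14}}]\label{rankone}
A compact non-K\"ahler surface with a non-zero smooth closed semipositive $(1,1)$-form is an elliptic surface, or a possibly blown-up Hopf or Inoue surface.
\end{theorem}

\begin{theorem}[Napier--Ramachandran \cite{NR95}]\label{nr}
A connected covering of a compact K\"ahler manifold which has at least three ends admits a proper holomorphic map onto a Riemann surface.
\end{theorem}

\subsection{Cones}\label{prelimcones}
We refer to \cite{OW71,Pin77}. A cone embeds equivariantly in some $\CC^N$ with a linear action of positive weights. Its minimal good resolution is the smallest resolution whose exceptional set has simple normal crossings; we take $V$ itself if $V$ is smooth. Automorphisms of $(V,o)$ lift to this resolution. The exceptional set is a point or a tree of smooth curves, at most one of which is irrational.

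Conversely, let $\CC^*$ act properly and effectively on a complex surface $U$, with compact quotient curve $B$. If $m$ is a common multiple of the orders of the stabilizers, then $U/\mu_m$ is the complement of the zero section in a line bundle $L$ on $B$. If $\deg L<0$, then $U$ is equivariantly biholomorphic to $V\setminus\{o\}$ for a cone $V$. It is the normal finite cover, extending $U\to U/\mu_m$, of the surface obtained by contracting the zero section of $L$.

\section{Homology of the domain}\label{homology}

In this section $(Y,\Gamma,U,X)$ is a birational Kleinian group and $f\in\Gamma$ is loxodromic. Since $Y$ is rational, $H_2(Y,\ZZ)=\NS(Y)$ is free abelian. Let $\iota:H_2(U,\ZZ)\to\NS(Y)$ be induced by the inclusion.

\subsection{Vanishing of two-cycles}

\begin{proposition}\label{vanishing}
The intersection form on $H_2(U,\ZZ)$ is identically zero, and $\iota=0$.
\end{proposition}

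\begin{proof}
Suppose that $a\cdot b\neq0$ for some $a,b\in H_2(U,\ZZ)$. The action is proper, so $a\cdot f^n_*b=0$ for $|n|$ large. Replacing $b$ by a translate, we may assume that $a\cdot b\ne0$ and that $a\cdot f_*^nb=0$ for all $n>0$. For every $r$, the matrix $(f_*^ia\cdot f^j_*b)_{1\le i,j\le r}$ is then triangular with non-zero diagonal, so it has rank $r$. But these intersection numbers can be computed in $Y$, so the rank is at most $b_2(Y)$. This contradiction proves the first assertion.

The image of $\iota$ is therefore totally isotropic. By the Hodge index theorem it is zero or infinite cyclic. Let $Z$ be the minimal resolution of the graph of $f$, with projections $p$ and $q=f\circ p$ to $Y$. Both $f$ and $f^{-1}$ are regular on $U$ and preserve it. Hence $p^{-1}(U)=q^{-1}(U)$, and $p$ and $q$ map this set isomorphically onto $U$. For $a\in H_2(U,\ZZ)$, the classes $p^*\iota(a)$ and $q^*\iota(f_*a)$ are both represented by the lift of $a$ to $p^{-1}(U)$. This means that $f_*\iota(a)=\iota(f_*a)$ in the Picard--Manin space.

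If the image of $\iota$ had a generator $v\neq0$, then $v$ would be isotropic with $f_*v=\pm v$. This contradicts (L1).
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{nocurve}
\begin{enumerate}
\item The domain $U$ contains no compact curve.
\item There is no proper pluriharmonic function $u:U\to\RR$.
\end{enumerate}
\end{corollary}

\begin{proof}
A compact curve has non-zero class in $\NS(Y)$, which gives (1).

Let $u$ be as in (2). It is non-constant, because $U$ is not compact. Choose a smooth function $\varphi\ge0$ on $\RR$, with compact support, such that $T=\varphi(u)\,du\wedge d^cu$ is non-zero. The form $T$ is closed, semipositive and compactly supported in $U$. By Poincar\'e duality its class in $Y$ comes from $H_2(U,\RR)$, so this class is zero. But $\int_YT\wedge\omega>0$ for any K\"ahler form $\omega$.
\end{proof}

Part (1) is a form of \cite[Lemma 5.3.4]{Zha26}. It implies that for any non-constant map from a compact Riemann surface $C$ to $X$, the image of $\pi_1(C)$ in $\Gamma$ is infinite. In particular $X$ contains no rational curve.

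Suppose that $X$ is elliptic. Then all its fibers are multiples of smooth elliptic curves, and $\chi(X)=0$. The $j$-invariant is a holomorphic function on the compact base, so it is constant. The smooth part of the fibration is thus a fiber bundle with fiber an elliptic curve $F$. Its monodromy acts on $H_1(F,\ZZ)$ through the finite group of automorphisms of $(F,0)$.

\begin{corollary}\label{euler}
If $\Gamma=\langle f\rangle$, then $\chi(X)\le0$.
\end{corollary}

\begin{proof}
We use duality for infinite cyclic coverings, as in \cite{Mil68}. Let $\Lambda=\QQ[t^{\pm1}]$. The groups $H_i=H_i(U,\QQ)$ are finitely generated modules over this principal ideal domain, and $\chi(X)=\sum_i(-1)^i\operatorname{rk}_\Lambda H_i$. The modules $H_0=\QQ$ and $H_4=0$ have rank zero.

Consider the composition
\[
H_2\xrightarrow{\ \sim\ }H^2(X,\Lambda)\longrightarrow\Hom_\Lambda(H_2,\Lambda)
\]
of Poincar\'e duality and evaluation. It is onto by the universal coefficient theorem. Up to the involution $t\mapsto t^{-1}$, it is the adjoint of the pairing $(a,b)\mapsto\sum_n(a\cdot f_*^nb)\,t^{-n}$, which vanishes by Proposition \ref{vanishing}. So $H_2$ has rank zero, and $\chi(X)=-\operatorname{rk}H_1-\operatorname{rk}H_3\le0$.
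\end{proof}

\section{Isometric actions of non-K\"ahler surface groups}\label{actions}

This section proves Theorem \ref{thmD}. Let $G=\pi_1(X)$ act non-elementarily on a real hyperbolic space $\HH$. We view $\HH$ as a hyperboloid, with Minkowski product $[x,y]=\cosh\dist(x,y)$ and base point $e_0$. By the ping-pong lemma, there are $g_1,g_2\in G$ generating a free group $G_0$, and constants $c,c'>0$, such that
\begin{equation}\label{schottky}
\dist(e_0,ge_0)\ge c|g|-c'\qquad(g\in G_0),
\end{equation}
where $|g|$ is the word length. Put $S=\{g_1^{\pm1},g_2^{\pm1}\}$.

\subsection{From hyperbolic space to Hilbert space}
The next lemma uses the classical fact that $\log\cosh\dist$ is a kernel of negative type (see \cite{FH74}).

\begin{lemma}\label{gap}
The group $G$ has an affine isometric action without fixed point on a separable real Hilbert space $\cH$, whose linear part $\pi$ satisfies, for some constant $C$,
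\[
\|v\|\le C\max_{g\in S}\|\pi(g)v-v\|\qquad(v\in\cH).
\]
\end{lemma}

\begin{proof}
\emph{The action.} Write $x\in\HH$ as $(1,a)/\sqrt{1-|a|^2}$, where $a$ lies in the open unit ball of $e_0^\perp$. Put $\Phi(x)=(a^{\otimes n}/\sqrt n)_{n\ge1}$, a vector in the Hilbert sum of the tensor powers of $e_0^\perp$. If $y$ corresponds to $b$, then $\langle\Phi(x),\Phi(y)\rangle=-\log(1-\langle a,b\rangle)$. Hence
\[
\|\Phi(x)-\Phi(y)\|^2=2\log[x,y].
\]
Let $\cH$ be the closed span of $\Phi(Ge_0)$, and note that $\Phi(e_0)=0$. The action of $G$ on $\Phi(Ge_0)$ preserves distances, so it extends to an affine isometric action on $\cH$. The orbit of $0$ is unbounded, so there is no fixed point.

\proofstep{Decay of coefficients}
Let $\cH_0\subset\cH$ be the dense subspace spanned by the vectors $\Phi(x)-\Phi(y)$ with $x,y\in Ge_0$. Polarization gives
\begin{equation}\label{cross}
\big\langle\Phi(x)-\Phi(y),\,\pi(g)(\Phi(x')-\Phi(y'))\big\rangle
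=\log\frac{[x,gy']\,[y,gx']}{[x,gx']\,[y,gy']}.
\end{equation}
Suppose that $t=\dist(e_0,ge_0)>0$. Write $ge_0=(\cosh t)e_0+(\sinh t)\xi$ and $g^{-1}e_0=(\cosh t)e_0-(\sinh t)\xi'$, with $\xi,\xi'$ unit vectors of $e_0^\perp$. Then $g(e_0\pm\xi')=e^{\pm t}(e_0\pm\xi)$, and $g$ maps $\{e_0,\xi'\}^\perp$ isometrically to $\{e_0,\xi\}^\perp$. Thus
\[
[x,gx']=\tfrac12e^t\,[x,e_0+\xi]\,[x',e_0-\xi']+O(1),
\]
where the error is bounded in terms of $x$ and $x'$ only. The two brackets on the right are at least $e^{-\dist(e_0,x)}$ and $e^{-\dist(e_0,x')}$. The main terms cancel in \eqref{cross}, which is therefore $O(e^{-t})$. By \eqref{schottky}, every $v\in\cH_0$ satisfies
\[
|\langle v,\pi(g)v\rangle|\le C_v\,e^{-c|g|}\qquad(g\in G_0).
\]

\proofstep{The spectral gap}
Decrease $c$ so that $\kappa=(3e^{-c}+e^c)/4<1$. Let $P=\frac14\sum_{g\in S}\pi(g)$, a self-adjoint operator, and let $w_n$ be the simple random walk on $G_0$. At each step, $|w_n|$ increases by one with conditional probability at least $3/4$, and otherwise decreases by one. So $\mathbf E(e^{-c|w_n|})\le\kappa^n$, and for $v\in\cH_0$,
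\[
\|P^nv\|^2=\langle v,P^{2n}v\rangle\le C_v\,\kappa^{2n}.
\]
The spectral measure of $v$ is therefore supported in $[-\kappa,\kappa]$. By density $\|P\|\le\kappa$. Finally $(1-\kappa)\|v\|\le\|v-Pv\|\le\max_{g\in S}\|\pi(g)v-v\|$ for all $v\in\cH$.
\end{proof}

\subsection{A pluriharmonic map}
The following construction is a Hermitian version of the existence of equivariant harmonic maps to Hilbert spaces (compare \cite{KS97}). Let $\tilde X$ be the universal cover of $X$.

\begin{proposition}\label{pluri}
There is a smooth map $u:\tilde X\to\cH$, equivariant for the affine action, with $dd^cu=0$.
\end{proposition}

\begin{proof}
Let $E$ be the flat Hilbert bundle on $X$ defined by $\pi$. Its sections are the $\pi$-equivariant maps $s:\tilde X\to\cH$. By \cite{Gau77}, $X$ has a Hermitian metric whose fundamental form satisfies $dd^c\omega=0$.

\proofstep{A Poincar\'e inequality}
We claim that $\|s\|_{L^2(X)}\le C_1\|ds\|_{L^2(X)}$ for all sections $s$. Take a relatively compact fundamental domain $Q_0\subset\tilde X$. Take a connected, smoothly bounded, relatively compact open set $Q$ containing $Q_0$ and all $gQ_0$ with $g\in S$. The usual Poincar\'e inequality, applied to each coordinate, gives $v\in\cH$ with $\|s-v\|_{L^2(Q)}\le C_2\|ds\|_{L^2(X)}$. For $g\in S$ and $x\in Q_0$ we have
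\[
\pi(g)v-v=\pi(g)\big(v-s(x)\big)+\big(s(gx)-v\big).
\]
Integrating over $Q_0$ gives $\|\pi(g)v-v\|\le C_3\|ds\|_{L^2(X)}$. Lemma \ref{gap} now bounds $\|v\|$, and the claim follows.

\proofstep{The linear equation}
A partition of unity gives a smooth map $u_0:\tilde X\to\cH$ which is equivariant for the affine action. The forms $du_0$ and $dd^cu_0$ descend to $E$-valued forms on $X$. On the Sobolev space of $H^1$ sections of $E$, consider the continuous bilinear form
\[
B(s,s')=\int_X\langle ds'\wedge d^cs\rangle\wedge\omega-\int_X\langle s',d^cs\rangle\wedge d\omega .
\]
For smooth $s$ it equals $-\int_X\langle dd^cs,s'\rangle\wedge\omega$, by Stokes' formula. When $s'=s$, the second integral is $\frac12\int_Xd^c\|s\|^2\wedge d\omega$, which vanishes because $dd^c\omega=0$. The first is a positive constant times $\|ds\|_{L^2}^2$. So $B$ is coercive.

By the Lax--Milgram theorem, there is an $s$ with $B(s,s')=\int_X\langle dd^cu_0,s'\rangle\wedge\omega$ for all $s'$. Then $u=u_0+s$ is equivariant and is a weak solution of
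\[
\omega\wedge dd^cu=0 .
\]
The coordinates $u_j$ of $u$ in an orthonormal basis all satisfy this scalar elliptic equation. On nested coordinate balls $\Delta'\Subset\Delta$ they obey $\|u_j\|_{H^k(\Delta')}\le C_k\|u_j\|_{L^2(\Delta)}$. Summing the squares over $j$ shows that $u$ is smooth.

\proofstep{Pluriharmonicity}
The $E$-valued real $(1,1)$-form $\tau=dd^cu$ is primitive, hence anti-self-dual. It is the differential of $d^cu$, which is an $E$-valued form on $X$. Therefore
\[
\|\tau\|^2_{L^2}=-\int_X\langle\tau\wedge\tau\rangle=-\int_Xd\langle d^cu\wedge\tau\rangle=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The form $\langle du\wedge d^cu\rangle=\sum_jdu_j\wedge d^cu_j$ descends to a smooth closed semipositive $(1,1)$-form on $X$. It is non-zero, since a constant $u$ would be a fixed point of the affine action. We apply Theorem \ref{rankone}. As $G$ contains a non-abelian free group, the minimal model of $X$ is not a Hopf, Inoue or Kodaira surface. So $X$ is elliptic of Kodaira dimension one.
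\end{proof}

\section{Groups with a loxodromic element are virtually cyclic}\label{virtcyclic}

Let $(Y,\Gamma,U,X)$ be a birational Kleinian group with a loxodromic element $f$. The group $\Gamma$ is a quotient of $\pi_1(X)$, so it is finitely generated. Its subgroups of finite index are again birational Kleinian groups with loxodromic elements. When $X$ is not of class VII, the main result of this section is contained in \cite[\S5]{Zha26}. We give one proof for all $X$.

\subsection{Three special cases}

\begin{lemma}\label{center}
If a subgroup $\Gamma'\subset\Gamma$ of finite index centralizes an infinite subgroup $A\subset\Gamma$, then $\Gamma$ is virtually cyclic.
\end{lemma}

\begin{proof}
Some power $f^k$, $k>0$, lies in $\Gamma'$, so $A$ centralizes $f^k$. By (L2), $A$ contains $f^l$ for some $l\neq0$. Then $\Gamma'$ centralizes $f^l$, and we apply (L2) again.
\end{proof}

\begin{lemma}\label{elliptic}
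If $X$ is elliptic, then $\Gamma$ is virtually cyclic.
\end{lemma}

\begin{proof}
Let $F$ be a general fiber. The image $A$ of $\pi_1(F)$ in $\Gamma$ is infinite by Corollary \ref{nocurve}. The fundamental group of the union of the smooth fibers surjects onto $\Gamma$, and it acts on $\pi_1(F)$ by conjugation through the monodromy. We saw that the monodromy is finite. So Lemma \ref{center} applies.
\end{proof}

\begin{lemma}\label{free}
The group $\Gamma$ is not a non-abelian free group.
\end{lemma}

\begin{proof}
Suppose that it is. If $X$ is K\"ahler, then Theorem \ref{nr} applies to $U$, which has infinitely many ends. So $U$ contains compact curves, contrary to Corollary \ref{nocurve}. If $X$ is not K\"ahler, let $\Gamma$ act on the hyperbolic plane as a Schottky group. By Theorem \ref{thmD}, $X$ is elliptic, contrary to Lemma \ref{elliptic}.
\end{proof}

\subsection{Toric groups}

\begin{proposition}\label{toric}
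If $\Gamma$ is toric, then it is virtually cyclic.
\end{proposition}

\begin{proof}
Let $(x,y):Y\dashrightarrow(\CC^*)^2$ be the conjugating map. We pass freely to subgroups of finite index, replacing $f$ by a power. We may assume that the matrices of all elements of $\Gamma$ lie in $\SL_2(\ZZ)$. Then $\Gamma$ preserves the form $\eta=dx\wedge dy/(xy)$. It permutes the finitely many components of the divisor of $\eta$ on $Y$ which meet $U$. We may assume that it preserves each of them.

Suppose that there is no such component. Then $\eta$ descends to a nowhere vanishing holomorphic $2$-form on $X$. So $X$ is a torus, a K3 surface or a primary Kodaira surface, and $\pi_1(X)$ is nilpotent. An infinite finitely generated nilpotent group has infinite center, and Lemma \ref{center} applies to $\Gamma$.

Otherwise let $D$ be such a component. Since $f$ is a local biholomorphism along $D\cap U$ and preserves $D$, it preserves the valuation $\ord_D$. So the vector $(\ord_Dx,\ord_Dy)$ is fixed by the matrix of $f$. This matrix is hyperbolic, so the vector is zero. Thus the map $(x,y)$ is regular at the generic point of $D$, and $\eta$ has no pole along $D$. Then $\eta$ vanishes along $D$, and so does the Jacobian of $(x,y)$. It follows that $D$ is contracted to a point of $(\CC^*)^2$, and this point is fixed by $\Gamma$.

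The stabilizer of a point injects into $\GL_2(\ZZ)$. So $\Gamma$ is virtually free, and by Lemma \ref{free} it is virtually cyclic.
\end{proof}

\begin{remark}
In the proof of \cite[Lemma 5.3.2]{Zha26}, the last case is discarded on the ground that a non-elementary subgroup of $\GL_2(\ZZ)$ is not cocompact on its domain of discontinuity in $\PP^1$. Schottky subgroups are cocompact there, which is why we use Lemma \ref{free}.
\end{remark}

\subsection{The general case}

\begin{theorem}\label{vc}
The group $\Gamma$ is virtually cyclic.
\end{theorem}

\begin{proof}
By Theorem \ref{tits} and Proposition \ref{toric}, it suffices to exclude the case where $\Gamma$ is non-elementary on $\HH_Y$. In that case $\Gamma$ is not virtually cyclic, so $X$ is not elliptic by Lemma \ref{elliptic}. By Theorem \ref{thmD}, $X$ is K\"ahler. Also $\Gamma$ is not toric, by Proposition \ref{toric}.

By Theorem \ref{dp}, some finite cover of $X$ has a fibration such that the fundamental group of a general fiber has trivial image in $\Gamma$. This fiber lifts to $U$, contrary to Corollary \ref{nocurve}.
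\end{proof}

\section{Cyclic groups}\label{cyclic}

In this section $(Y,\Gamma,U,X)$ is a birational Kleinian group with $\Gamma=\langle f\rangle$ and $f$ loxodromic.

\subsection{The domain is a punctured cone}
If $V$ is a cone, every biholomorphism of $V\setminus\{o\}$ extends to a biholomorphism of $V$ fixing $o$. Indeed, by normality, the coordinates of the map and of its inverse extend across $o$.

\begin{proposition}\label{cone}
The surface $X$ is a Hopf surface or an elliptic surface, and $\chi(X)=0$. The domain $U$ is biholomorphic to $V\setminus\{o\}$ for a cone $V$. After possibly replacing $f$ by $f^{-1}$, we have $f^n\to o$ uniformly on compact subsets of $V$.
\end{proposition}

\begin{proof}
Let $\theta:\pi_1(X)\to\Gamma\cong\ZZ$ be the homomorphism defining the covering. A continuous function $u:U\to\RR$ for which $u\circ f-u$ is a non-zero constant is proper, because $X$ is compact. By Corollary \ref{nocurve}, no such function is pluriharmonic.

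\proofstep{K\"ahler surfaces}
If $X$ were K\"ahler, the class $\theta\in H^1(X,\RR)$ would be represented by the real part of a closed holomorphic $1$-form. A primitive of this real part on $U$ would be pluriharmonic and would satisfy $u\circ f=u+1$. So $X$ is not K\"ahler.

Hence $X$ is elliptic or of class VII. In the second case $b_2(X)=\chi(X)=0$ by Corollary \ref{euler}, so $X$ is an Inoue surface or a Hopf surface.

\proofstep{Inoue surfaces}
This case is excluded in \cite{Zha23}; here is a short argument. The universal cover is $\{\operatorname{Im}w>0\}\times\CC$. Each deck transformation multiplies $\operatorname{Im}w$ by a positive constant, and these constants form a non-trivial character of $\pi_1(X)$ \cite{Ino74}. Since $b_1(X)=1$, this character has the same kernel as $\theta$. So $\operatorname{Im}w$ descends to a pluriharmonic function $u:U\to(0,\infty)$ with $u\circ f=\alpha u$ and $\alpha\ne1$. The function $\log u$ is proper, so $u$ is proper as a map to $(0,\infty)$. The proof of Corollary \ref{nocurve}(2), with $\varphi$ compactly supported in $(0,\infty)$, gives a contradiction.

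\proofstep{Non-elliptic Hopf surfaces}
By \cite{Kod66}, such a surface is the quotient of $\CC^2\setminus\{0\}$ by the direct product of the group generated by a polynomial contraction and a finite cyclic group $G_1$ of diagonal matrices. The kernel of $\theta$ is $G_1$. So we take $V=\CC^2/G_1$, on which $f$ or $f^{-1}$ is induced by the contraction.

\proofstep{Elliptic surfaces}
Let $F=\CC/\Lambda$ be a general fiber. By Corollary \ref{nocurve}, the restriction $\theta_F:\Lambda\to\ZZ$ of $\theta$ is non-zero. It is invariant under the monodromy, which acts on $\Lambda$ by multiplication by roots of unity. So the monodromy is trivial, and the smooth part of the fibration is a principal $F$-bundle. Near a multiple fiber, $X$ is the quotient of the product of a disk with $F$ by a finite cyclic group, which acts by rotations on the disk and by translations on $F$ \cite[Chapter V]{BHPV}. So the action of $F$ extends to $X$.

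This action lifts to an action of $\CC$ on $U$, in which $\ell\in\Lambda$ acts as $f^{\theta_F(\ell)}$. We obtain an action of $\CC/\ker\theta_F\cong\CC^*$ on $U$. The image of $\Lambda$ in $\CC^*$ is generated by a number $\lambda$ with $|\lambda|\neq1$, and $\lambda$ acts as $f^k$ for some $k\ne0$.

The subgroup $\lambda^\ZZ$ is cocompact in $\CC^*$ and acts properly and cocompactly on $U$. So $\CC^*$ acts properly, with finite stabilizers of bounded order, and $B=U/\CC^*$ is a compact curve. After dividing by a finite subgroup, we may assume that the action is effective. Let $L\to B$ be the line bundle of \S\ref{prelimcones}.

If $\deg L=0$, then $L$ has a flat Hermitian metric. The logarithm of the norm pulls back to a proper pluriharmonic function on $U$, which is impossible. Replacing the action by its inverse if necessary, we thus have $\deg L<0$. So $U=V\setminus\{o\}$ for a cone $V$. One of $f^{\pm k}$ acts as an element of $\CC^*$ of modulus $<1$, and the last assertion follows.
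\end{proof}

\subsection{Filling in the vertex}

\begin{proposition}\label{fill}
There is a compact analytic set $K\subset Y\setminus U$ such that $W=U\cup K$ is open, and the isomorphism $U\to V\setminus\{o\}$ extends to a proper holomorphic map $W\to V$ sending $K$ to $o$. After a geometric conjugation, this map is the minimal good resolution of $V$. Then $(W,K)$ is an attracting pair for $f$.
\end{proposition}

\begin{proof}
Embed $V$ in $\CC^N$ with positive weights. Let $z:U\to\CC^N$ be the resulting map, and put $\rho=|z|^2$. The function $\rho:U\to(0,\infty)$ is proper and strictly plurisubharmonic. It has positive derivative along the orbits of $\RR_{>0}$. So the level sets $M_s=\{\rho=s\}$ are smooth, compact and connected, and $U\cong M_1\times\RR$.

As $Y$ is simply connected, $M_1$ separates it into two components. Let $D$ be the one containing $\{0<\rho<1\}$. The set $\{\rho>1\}$ lies in the other one. The domain $D$ is strongly pseudoconvex, so it is a proper modification of a normal Stein surface \cite{Gra62}.

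For $s$ close to $1$, the collar $\{s<\rho<1\}$ is connected, has compact complement in $D$, and avoids the exceptional set of this modification. By Hartogs' theorem on normal Stein surfaces, $z$ extends from the collar to a holomorphic map $\hat z:D\to\CC^N$. By analytic continuation, $\hat z=z$ on $D\cap U=\{0<\rho<1\}$.

For $0<s<1$, the open set $D_s=D\setminus\{s\le\rho<1\}$ is relatively compact in $D$ and has boundary $M_s$. By the maximum principle, $|\hat z|^2\le s$ on $D_s$. The non-empty compact set $K=D\setminus U=\bigcap_s\overline{D_s}$ is therefore equal to $\hat z^{-1}(0)$. The maps $z$ and $\hat z$ glue to a map from $W=U\cup D$ to $V$. It is proper, and it is an isomorphism over $V\setminus\{o\}$.

So $W\to V$ is a resolution. We pass from it to the minimal good resolution by contracting $(-1)$-curves and blowing up points, all over $o$. These operations keep $Y$ smooth and projective and do not change $U$. The automorphism $f$ of $V$ then lifts to $W$, and the last assertion follows from Proposition \ref{cone}.
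\end{proof}

\subsection{The genus of the vertex}
We keep the model given by Proposition \ref{fill}. The first step below is close to the arguments bounding the genus of invariant curves in \cite{DJS07}. The second is a volume argument, like those in \cite{McM07} and \cite[\S2]{Zha26}.

\begin{proposition}\label{genus}
We have $p_g(V,o)\le1$, and if equality holds then $Y\setminus U$ has measure zero. Every curve in $K$ is rational.
\end{proposition}

\begin{proof}
We may assume that $K$ is a curve. Let $\Omega$ be the space of meromorphic $2$-forms on $Y$ which are holomorphic outside $K$. Since $Y$ is rational, its canonical sheaf satisfies $H^0(\omega_Y)=H^1(\omega_Y)=0$. For an effective divisor $Z$ supported on $K$, adjunction and duality give
\begin{equation}\label{adj}
H^0(Y,\omega_Y(Z))\cong H^0(Z,\omega_Z)\cong H^1(Z,\OO_Z)^*.
\end{equation}
The maximum of $h^1(\OO_Z)$ over all such $Z$ is $p_g(V,o)$. So $\dim\Omega=p_g(V,o)$.

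\proofstep{Step 1}
Let $p,q$ be the projections from the resolved graph of $f$. Since $f$ is a biholomorphism of $W$ preserving $K$, we have $p^{-1}(K)=q^{-1}(K)$. Hence $f^*$ preserves $\Omega$. If $\dim\Omega\ge2$, then $f^*$ has an invariant plane, with a basis $\eta_1,\eta_2$. The non-constant rational function $\eta_1/\eta_2$ then defines an invariant pencil, contrary to (L1). So $\dim\Omega\le1$.

\proofstep{Step 2}
Suppose that $\Omega=\CC\eta$ with $\eta\ne0$, and write $f^*\eta=\delta\eta$. The measure $\mu=\eta\wedge\bar\eta$ is finite outside any neighborhood of $K$, and $f^*\mu=|\delta|^2\mu$.

Take a small ball $Q\Subset U$ whose iterates are pairwise disjoint, and a compact neighborhood $N\subset W$ of $K$. For $n$ large, $f^n(N)$ misses $Q$, so $f^{-n}(Q)\subset Y\setminus N$. Therefore
\[
\sum_{n\ge0}|\delta|^{-2n}\mu(Q)=\sum_{n\ge0}\mu(f^{-n}(Q))<\infty,
\]
and so $|\delta|>1$. The set $Y\setminus W$ has finite $\mu$-measure, and it is $f$-invariant up to finitely many curves. So $\mu(Y\setminus W)=|\delta|^2\mu(Y\setminus W)$, and this set has measure zero.

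\proofstep{Step 3}
Suppose that $K$ contains an irrational curve $C$. It is smooth, and it is the only irrational component, so $f(C)=C$. By \eqref{adj} with $Z=C$, the space $\Omega$ is non-zero. Its generator $\eta$ has a simple pole along $C$, whose residue is a non-zero holomorphic $1$-form $\alpha$ on $C$. We have $f^*\alpha=\delta\alpha$. An automorphism of $C$ preserves $\int_Ci\alpha\wedge\bar\alpha$, so $|\delta|=1$. This contradicts Step 2.
\end{proof}

\section{Examples}\label{examples}

This section proves Theorem \ref{thmC}.

\subsection{Attracting pairs}

\begin{lemma}\label{converse}
If $(W,K)$ is an attracting pair for $f$, then $\langle f\rangle$ is a birational Kleinian group with domain $U=W\setminus K$.
\end{lemma}

\begin{proof}
The set $U$ is connected. If $Q\subset U$ is compact, then $f^n(Q)\cap Q=\emptyset$ for $n$ large. So $f$ has infinite order, and the action is proper and free.

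Let $N\subset W$ be a compact neighborhood of $K$, and let $x\in U$. For $n$ large we have $f^n(x)\in N$. We also have $f^{-n}(x)\notin N$ for $n$ large, because $f^n(N)\to K$. So the orbit of $x$ meets $N\setminus f(N)$, which is relatively compact in $U$.
\end{proof}

\subsection{Hopf surfaces}\label{henon}
A primary Hopf surface is $(\CC^2\setminus\{0\})/\langle g\rangle$, where
\[
g(x,y)=(\alpha x+\gamma y^m,\beta y),\qquad0<|\alpha|\le|\beta|<1,\qquad\gamma(\alpha-\beta^m)=0.
\]
Choose $r>m$ with $|\beta|^r<|\alpha|$. Put $h(x,y)=(y+x^r,x)$ and $f=g\circ h\circ h$. Both $g\circ h$ and $h$ are H\'enon maps of degree $r$. So $\deg f^n=r^{2n}$ \cite{FM89}, and $f$ is loxodromic.

The maps $f$ and $g$ agree up to order $r-1$ at the origin, and $(\alpha,\beta)$ has no resonance of degree $\ge r$. By the Poincar\'e--Dulac theorem, there is a germ of biholomorphism $\psi$ with $\psi\circ f=g\circ\psi$. The formula $\psi=g^{-n}\circ\psi\circ f^n$ extends it to a biholomorphism from the basin $W_0$ of the origin onto $\CC^2$ (see \cite{RR88}). Thus $(W_0,\{0\})$ is an attracting pair, and the quotient is the given Hopf surface. This proves (1).

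\subsection{Elliptic surfaces}
Fix $\lambda$ with $0<|\lambda|<1$, distinct points $p_1,\dots,p_k\in\PP^1$, and integers $m_1,\dots,m_k\ge2$. Apply \S\ref{henon} to $g=\lambda\,\mathrm{Id}$, and identify $W_0$ with $\CC^2$ by $\psi$. After blowing up the origin of $\PP^2$, the basin becomes the total space of $\OO_{\PP^1}(-1)$. The map $f$ acts on it by multiplication by $\lambda$ in the fibers.

Trivialize this bundle over a small disk around $p_i$, with base coordinate $s$ centered at $p_i$ and fiber coordinate $w$. Blow up the ideal $(s,w^{m_i})$, and remove the strict transform of the fiber $\{s=0\}$. What remains over the disk is the surface
\[
\{(s,w,t):st=w^{m_i}\},\qquad\text{with}\qquad f(s,w,t)=(s,\lambda w,\lambda^{m_i}t).
\]
Doing this for all $i$ gives a normal surface $W_1$ over $\PP^1$. Let $K_1$ be the strict transform of the zero section. It is given by $w=t=0$ in the charts above, and it contains the singular points of $W_1$. The formulas show that $f^n\to K_1$ uniformly on compact subsets of $W_1$.

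Let $W\to W_1$ be the minimal resolution and $K$ the preimage of $K_1$. All our blow-ups are centered over the origin of $\PP^2$. So $W$ is an open subset of a smooth projective rational surface, and $(W,K)$ is an attracting pair for the loxodromic map $f$.

The quotient $X$ fibers over $\PP^1$ with general fiber $\CC^*/\lambda^\ZZ$, which is an arbitrary elliptic curve. On $W\setminus K$ near $s=0$ we have $s=w^{m_i}/t$, so the fiber over $p_i$ has multiplicity $m_i$. By the canonical bundle formula, the Kodaira dimension of $X$ is $-\infty$, $0$ or $1$ according as $-2+\sum_i(1-1/m_i)$ is negative, zero or positive. This proves (2).

\subsection{Automorphisms}
For $n\ge10$, McMullen \cite{McM07} constructed an automorphism $f$ of positive entropy on a surface $Y$ obtained by blowing up $n$ smooth points of a cuspidal plane cubic. It preserves the strict transform $C$ of the cubic. After replacing $f$ by $f^{-1}$ if necessary, it acts on the normalization of $C$ by $t\mapsto\delta t$, where $\delta>1$ and the cusp is at $t=\infty$. We check that $C$ is an attractor; compare the study of attracting basins in \cite{McM07}.

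The action of $f$ lifts to $\OO(C)$, preserving a section $\sigma$ which defines $C$. Near the cusp, take coordinates in which $C=\{y^2=x^3\}$, with $x=t^{-2}$ and $y=t^{-3}$ on $C$. Modulo $y^2-x^3$, the map $f$ multiplies $x$ by $\delta^{-2}$ and $y$ by $\delta^{-3}$. So the multiplier of $f$ on $\OO(C)$ at the cusp is $\delta^{-6}$. This bundle has degree $9-n$ on $C$. Hence the multiplier at $t=0$ is $\delta^{9-n}\delta^{-6}=\delta^{3-n}$.

Choose a Hermitian metric on $\OO(C)$. The function $\|\sigma\circ f\|/\|\sigma\|$ extends to a continuous positive function on $Y$, which is $<1$ at both fixed points of $C$. Every orbit in $C$ spends all but a bounded number of steps near these two points. So for some $l>0$ we have $\|\sigma\circ f^l\|\le\frac12\|\sigma\|$ in a neighborhood of $C$. The basin $W$ of $C$ is therefore open and connected, and $(W,C)$ is an attracting pair.

Since $C^2=9-n<0$, the curve $C$ contracts to a normal point. By normality, the isomorphism $W\setminus C\to V\setminus\{o\}$ of Proposition \ref{cone} extends across this point. It sends it to the only fixed point of $f$ in $V$, namely $o$. So $W$ is a resolution of $V$, and $p_g(V,o)\ge h^1(\OO_C)=1$. Equality holds by Proposition \ref{genus}. This proves (3).

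\section{Classification and proof}\label{final}

\subsection{Proof of Theorem \ref{thmA}}
The surface $Y$ is rational by \S\ref{prelimlox}, and $\Gamma$ is virtually cyclic by Theorem \ref{vc}. So a loxodromic element $f\in\Gamma$ generates a subgroup of finite index. We apply Section \ref{cyclic} to $\langle f\rangle$, whose quotient we denote by $X_0$. Propositions \ref{cone} and \ref{fill} give the cone $V$ and the attracting pair $(W,K)$.

Each element of $\Gamma$ is a biholomorphism of $V\setminus\{o\}$. It extends to $V$ and lifts to the minimal good resolution $W$. By \S\ref{prelimcones} and Proposition \ref{genus}, $K$ is a point or a tree of smooth rational curves. This proves (1).

The first two assertions of (2) are in Proposition \ref{genus}. The map $f$ has no periodic point in $U$, so $U$ is not Zariski open by (L3).

The domain $U$ retracts onto the link of $o$. This link is a rational homology sphere, because $K$ is a point or a negative definite tree of rational curves. So $b_1(U)=0$ and $b_1(X_0)=1$. Since $X_0\to X$ is a finite unramified cover, we get $b_1(X)\le1$ and $\chi(X)=0$. The equality $2-2b_1(X)+b_2(X)=0$ forces $b_1(X)=1$ and $b_2(X)=0$.

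The surface $X_0$ is a Hopf surface or is elliptic, so it contains a curve, and so does $X$. Hence $X$ is not an Inoue surface. By the classification of surfaces with $b_1=1$ and $b_2=0$, it is a Hopf surface, a secondary Kodaira surface, or an elliptic surface of Kodaira dimension one. In the last case the base is rational, because $b_1(X)<2$. This proves (3). \qed

\subsection{Proof of Theorem \ref{thmB}}
If $\Gamma$ has no loxodromic element, then the hypothesis of \cite[Theorem B]{Zha26} is satisfied, and $\Gamma$ appears in Zhao's table up to geometric conjugation and finite index. Otherwise Theorem \ref{thmA} applies. It gives the second case, and shows that $b_1(X)=1$ and that $U$ is not Zariski open. In particular $X$ is then not K\"ahler.

Suppose finally that $X$ is of class VII. The non-K\"ahler quotients in Zhao's table are Hopf surfaces, Inoue surfaces, and elliptic surfaces whose fibers are all multiples of smooth curves. They have $\chi=0$, as do the quotients in Theorem \ref{thmA}. So a finite cover of $X$ has $\chi=0$. Hence $b_2(X)=\chi(X)=0$, and $X$ is a Hopf surface or an Inoue surface. \qed

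\end{document}
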